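# Principal binets in every dimension and codimension: Lie lift, consistency and sharp approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affolter and Techter proved that principal binets on $\mathbb Z^2$ in $\mathbb R^3$ are the projections of polar line bicongruences in Lie geometry. We extend this theorem to $k$-dimensional binets in $\mathbb R^n$, for all $2\le k\le n$ and on arbitrary cell complexes, and we identify the exact topological obstruction. We deduce multi-dimensional consistency for all $k$. We then show that every smooth $k$-dimensional principal parametrization of a compact box is approximated by such binets, with all derivatives, at the optimal rate $\varepsilon^2$. For umbilic-free surfaces in $\mathbb R^3$, both halves of the binet can be placed within $O(\varepsilon^m)$ of the surface, for any $m$. On positively curved surfaces, circular-conical binets cannot do better than $\varepsilon^2$.

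## 1. Introduction

### Previous results

A principal binet is a pair of nets with planar quadrilaterals, defined on the vertices and on the faces of $\mathbb Z^2$, whose dual edges are orthogonal [AT1]. Dellinger [D] independently introduced an equivalent notion. The best results I know are the following.

* **Lie lift.** Regular principal binets on $\mathbb Z^2$ in $\mathbb R^3$ correspond to polar line bicongruences in $\mathbb RP^5$. Each has a two-parameter family of lifts [AT1, §17].
* **Consistency.** Principal binets on the vertices and 2-faces of $\mathbb Z^d$, with values in $\mathbb R^n$, are multi-dimensionally consistent [AT1, §21], [AT2, Theorem 1.7]. The Lie description in [AT2] is for $n=3$. That paper also relates binets to the discrete orthogonal coordinate systems of [BSST], which live on vertices and top-dimensional cubes.
* **Approximation.** Circular nets approximate orthogonal systems of any dimension with all derivatives at rate $O(\varepsilon)$ [BMS]. For surfaces, inscribed circular nets achieve $O(\varepsilon^2)$ [BT].

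### Definitions

Fix $2\le k\le n$, and put $q=n-k$ and $r=q+1$. Let $K$ be a connected regular CW complex of dimension at most $k$. Write $c\le c'$ if the cell $c$ is a face of $c'$. The letters $v,e,C$ denote vertices, edges and $k$-cells.

**Definition.** A *principal $k$-binet* assigns to each cell $c$ affine subspaces $X(c),Y(c)\subset\mathbb R^n$ such that:

1. $\dim X(c)=\dim c$ and $\dim Y(c)=k-\dim c$;
2. $X(c)\subset X(c')$ and $Y(c)\supset Y(c')$ whenever $c\le c'$;
3. the directions of $X(c)$ and $Y(c)$ are orthogonal.

Its *points* are $x(v)=X(v)$ and $y(C)=Y(C)$. Let $T(c)$ be the direction space of $X(c)$, and let $N(c)$ be the normal space of $Y(c)$. The binet is *regular* if $T(c)\cap N(v)=0$ whenever $v\le c$.

For $k=2$ and $K=\mathbb Z^2$, the subspaces $X(e),Y(e)$ are the lines of two dual edges, and $X(C),Y(v)$ are the planes of the quadrilaterals. We recover the principal binets of [AT1]. Those called regular there are regular here, because their incident planes are not orthogonal. The 2-skeleton of $\mathbb Z^d$ gives the setting of [AT2]. The case $k=n$, $K=\mathbb Z^n$ gives that of [BSST].

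Let $W=\mathbb R^n\times\mathbb R\times\mathbb R^q\times\mathbb R$, with the form
$$\langle(p,t,\mathbf a,s),(p',t',\mathbf a',s')\rangle=p\cdot p'-\mathbf a\cdot\mathbf a'-st'-s't .$$
It has signature $(n+1,r)$, and $\dim W=2r+k$. Put
$$H=\{\mathbf a=0,\ s=0\}\cong\mathbb R^{n+1},\qquad\text{so that}\qquad H^\perp=\{p=0,\ s=0\}.$$
For a subspace $\Lambda\subset W$ define
$$\pi(\Lambda)=\{p\in\mathbb R^n:(p,t,0,1)\in\Lambda\text{ for some }t\}.$$

A *congruence* assigns to each cell $c$ a linear subspace $L(c)\subset W$ of dimension $r+\dim c$, with $L(c)\subset L(c')$ for $c\le c'$. It is *admissible* if $L(v)\cap H=0$ for all vertices and $L(c)\cap H^\perp=0$ for all cells. The spaces $L(v)$ and $L(C)^\perp$ both have dimension $r$, and they are polar when $v\le C$. For $(k,n)=(2,3)$ they are the lines of a polar line bicongruence.

### New results

**Theorem A (Lie lift).**

1. If $L$ is an admissible congruence, then $X=\pi(L)$, $Y=\pi(L^\perp)$ is a regular principal $k$-binet. We call $L$ a *lift* of it.
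2. Every regular principal $k$-binet has a holonomy representation $\pi_1(K)\to\mathbb R\times GL_q(\mathbb R)$. It has a lift if and only if this representation is trivial. In particular, a lift exists whenever $K$ is simply connected.
3. If lifts exist, the group $\mathbb R\times GL_q(\mathbb R)$ acts freely and transitively on them by $(p,t,\mathbf a,s)\mapsto(p,t+\lambda s,g\mathbf a,s)$.

The Lie lift theorem of [AT1] is the case $(k,n,K)=(2,3,\mathbb Z^2)$. Theorem A needs no genericity assumption and allows vertices and faces of any degree.

The group $O(n+1,n-k+1)$ maps congruences to congruences and commutes with polarity. It therefore transforms lifted binets, whenever the image is admissible. It gives the Möbius group for $k=n$ and the Lie sphere group for $k=n-1$. For related smooth transformations in higher codimension, see [F].

Next let $K$ be the $k$-skeleton of a box $\prod_{i=1}^d\{0,\dots,m_i\}$, where $d\ge3$ and $m_i\ge1$. Let $K_0$ be its part in the coordinate 2-planes. A *Cauchy datum* is a regular principal $k$-binet on $K_0$ in which adjacent edges of each square have distinct lines $X(e)$.

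**Theorem B (consistency).** For all $k,n,d$, a generic Cauchy datum extends to exactly one regular principal $k$-binet on $K$.

Here "generic" has a precise meaning. Section 3 produces every Cauchy datum from a list of real parameters, and the conclusion holds for all lists outside a proper algebraic subset.

For the last two theorems, let $\Omega=\prod_{i=1}^k[0,\ell_i]$ lie in an open box $\Omega'$. A smooth immersion $f:\Omega'\to\mathbb R^n$ is *principal* if its partial derivatives satisfy
$$f_i\cdot f_j=0,\qquad f_{ij}\in\operatorname{span}(f_i,f_j)\qquad(i\ne j).$$
Let $K_\varepsilon$ be the cubical complex on $\Omega\cap\varepsilon\mathbb Z^k$. We evaluate smooth functions on a cell at its centre. A family of lattice functions is $O_\infty(\varepsilon^2)$ if it and each of its iterated difference quotients are uniformly $O(\varepsilon^2)$.

**Theorem C (sharp approximation).** For every principal $f$ and all small $\varepsilon$, there is a regular principal $k$-binet on $K_\varepsilon$ with
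$$x-f=O_\infty(\varepsilon^2),\qquad y-f=O_\infty(\varepsilon^2).$$
It has a lift for which both $L(v)$ and $L(C)^\perp$ converge at the same rate to the isotropic lift $L_f$ defined in §4.1. For every $(k,n)$, the exponent 2 cannot be improved in general, even in the supremum norm.

**Theorem D (arbitrary order for surfaces).** Let $(k,n)=(2,3)$, and let $f$ be a principal embedding with image $\Sigma$.

1. Suppose $f$ has no umbilics. For every $m$ there are regular principal binets on $K_\varepsilon$ with $x-f,\ y-f=O(\varepsilon^2)$, all of whose points lie within $O(\varepsilon^m)$ of $\Sigma$.
2. Suppose the Gaussian curvature is positive somewhere in $\Omega$. Consider any family of principal binets with $x-f,\ y-f=o(\varepsilon)$ and $x(v)\in Y(v)$ for all $v$. Then, for some $\theta>0$ and all small $\varepsilon$, some point has distance at least $\theta\varepsilon^2$ from $\Sigma$.

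Circular-conical binets, that is, principal contact element nets, satisfy $x(v)\in Y(v)$ [AT1, §19]. So Theorem D shows that general principal binets fit surfaces strictly better than these classical pairs do.

**Borrowed ideas.** The function $\rho$ and the normal fields in §2 extend the Möbius lift and normal binet of [AT1]. Recursion (3) is the M-system of Bobenko and Schief [BS]. The normalization (5) is modelled on the square-root form of the discrete Darboux system, cf. [PS]. The stability argument follows the pattern of [BMS]. Correcting a high-order approximate solution, as in §5, is Strang's idea [S]. Everything needed from these sources is proved below.

## 2. Proof of Theorem A

**Projection.** Let $L$ be admissible. Then $W=L(v)\oplus H$, so $L(v)$ has a unique basis of the form
$$(\nu_\alpha(v),\sigma_\alpha(v),e_\alpha,0)\quad(1\le\alpha\le q),\qquad (x(v),\rho(v),0,1).\tag{1}$$
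In other words, $L(v)$ is the graph of the $(n+1)\times r$ matrix $Z(v)$ with columns $(\nu_\alpha,\sigma_\alpha)$ and $(x,\rho)$. Put $\hat T(c)=L(c)\cap H$. For $v\le c$ we have
$$L(c)=L(v)\oplus\hat T(c),\qquad\dim\hat T(c)=\dim c.$$

Since $L(c)\cap H^\perp=0$, the projection $\mathrm{pr}$ to the $p$-coordinate is injective on $L(c)\cap\{s=0\}$. Hence $T(c):=\mathrm{pr}\,\hat T(c)$ has dimension $\dim c$, the space $N(v):=\operatorname{span}\{\nu_\alpha(v)\}$ has dimension $q$, and $T(c)\cap N(v)=0$. Clearly $\pi(L(c))=x(v)+T(c)$.

A vector $(y,t',0,1)$ is orthogonal to $L(c)$ exactly when $t'=y\cdot x(v)-\rho(v)$ and
$$y\cdot p=t\qquad\text{for all }(p,t,\mathbf a,0)\in L(c).\tag{2}$$
By the injectivity above, (2) amounts to $q+\dim c$ affine equations with independent linear parts. So $\pi(L(c)^\perp)$ has dimension $k-\dim c$ and normal space $N(v)\oplus T(c)$. This gives orthogonality and regularity. The inclusions are immediate, and part 1 follows.

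**Holonomy.** Let $(X,Y)$ be regular. For $v\le c$, the space $N(c)$ contains $N(v)$ and $T(c)$. Counting dimensions gives $N(c)=N(v)\oplus T(c)$. For $v,v'\le c$, define a transport map by the isomorphisms
$$N(v)\longrightarrow N(c)/T(c)\longleftarrow N(v').$$
It sends $\nu$ to the unique $\nu'\in N(v')$ with $\nu'-\nu\in T(c)$. It is unchanged when $c$ is replaced by a larger cell. Therefore transport along the edges around a 2-cell is the identity.

For an oriented edge $e=(v,v')$ put
$$\omega(e)=(x(v')-x(v))\cdot y,\qquad y\in Y(e).$$
This is independent of $y$, because $X(e)\perp Y(e)$. On all edges of a 2-cell $c$ we may use the same $y\in Y(c)$. So $\omega$ sums to zero around $c$.

The periods of $\omega$, together with the transport along loops based at a vertex $v_0$, define the holonomy $\pi_1(K,v_0)\to\mathbb R\times GL(N(v_0))$. It is trivial exactly when there exist a function $\rho$ with $d\rho=\omega$ and bases $\nu_\alpha(v)$ of $N(v)$ that are parallel along all edges.

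**Lifting.** Given such $\rho$ and $\nu_\alpha$, set
$$\sigma_\alpha(v)=\nu_\alpha(v)\cdot y\quad(y\in Y(v)),\qquad \hat T(c)=\{(p,p\cdot y):p\in T(c)\}\quad(y\in Y(c)).$$
Neither depends on the choice of $y$. Define $L(v)$ by (1), and put $L(c)=L(v)\oplus\hat T(c)$ for $v\le c$.

Along an edge $e\le c$, each vector in (1) changes by an element of $\hat T(e)\subset\hat T(c)$. So $L(c)$ is independent of $v$, and $L$ is a congruence. It is admissible because $T(c)\cap N(v)=0$. We have $\pi(L(c))=X(c)$. Every $y\in Y(c)$ satisfies (2), so $\pi(L(c)^\perp)=Y(c)$ by dimension.

Conversely, let $L$ be any lift. Equation (2) forces the displayed formulas for $\sigma_\alpha$ and $\hat T(c)$. Along an edge $e=(v,v')$, the columns of $Z(v')-Z(v)$ lie in $\hat T(e)$. Hence the $\nu_\alpha$ are parallel and $d\rho=\omega$. This proves part 2.

When the holonomy is trivial, lifts thus correspond bijectively to choices of a number $\rho(v_0)$ and a basis of $N(v_0)$. This is part 3. ∎

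**The obstruction occurs.** In $\mathbb C=\mathbb R^2\subset\mathbb R^n$, take a ring of four quadrilaterals with inner vertices $i^j$ and outer vertices $(4-i)i^j$, where $j\in\mathbb Z/4$. Put $y_j=(2+i)i^j$ on the quadrilateral between $j$ and $j+1$. Then $y_j-y_{j-1}=(1+3i)i^j$ is orthogonal to the shared edge $(3-i)i^j$.

Let $Y(v)=\mathbb C$. For a boundary edge, let $Y(e)$ be its perpendicular through the adjacent $y_j$. This is a regular principal 2-binet. The period of $\omega$ on the inner boundary is $-4$, so it has no lift.

## 3. Proof of Theorem B

Write $[z;J]$ for the cell with lowest vertex $z$ and directions $J$. Write $\tau_l$ for the shift in direction $l$, and $|z|=\sum z_i$. At each vertex of the box consider a block matrix
$$A=\begin{pmatrix}(A_{ij})&(\eta_i)\\(\xi_j)&Z\end{pmatrix},\qquad 1\le i,j\le d.$$
Here $\xi_j\in\mathbb R^{n+1}$ are columns, $\eta_i\in\mathbb R^r$ are rows, and $Z$ has size $(n+1)\times r$. Call the indices $1,\dots,d$ *inner* and the others *outer*. Outer row indices and outer column indices are regarded as distinct. Impose
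$$\tau_lA_{ab}=A_{ab}-\frac{A_{al}A_{lb}}{A_{ll}}\qquad\text{for inner }l\notin\{a,b\}.\tag{3}$$
The *initial values* are the numbers $A_{ab}(z)$ with $z_l=0$ for all $l\notin\{a,b\}$. They are the parameters in Theorem B.

**Lemma 1.** The initial values determine a unique solution of (3), as long as no pivot $A_{ll}$ vanishes. Its entries are rational functions of the initial values.

*Proof.* Use induction on $|z|$. A non-initial entry $A_{ab}(z)$ is computed from $z-e_l$, for any $l\notin\{a,b\}$ with $z_l>0$. Two choices $l,j$ agree, because two steps from $z-e_l-e_j$, in either order, give
$$A_{ab}-\begin{pmatrix}A_{al}&A_{aj}\end{pmatrix}\begin{pmatrix}A_{ll}&A_{lj}\\A_{jl}&A_{jj}\end{pmatrix}^{-1}\begin{pmatrix}A_{lb}\\A_{jb}\end{pmatrix}.\qquad∎$$

To a solution we associate
$$L[z;J]=\operatorname{graph}Z(z)\oplus\operatorname{span}\{\xi_j(z):j\in J\}.\tag{4}$$
By (3), the columns of $\tau_lZ-Z$ are multiples of $\xi_l$, and $\tau_l\xi_j\in\operatorname{span}(\xi_j,\xi_l)$ for $j\ne l$. So (4) respects inclusions of cells.

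**Every Cauchy datum arises in this way.** Since $K_0$ is contractible, the datum has a lift $L$. On each axis put $A_{ii}=-1$, choose $\xi_i$ spanning $\hat T[z;i]$, and define $\eta_i$ by $\tau_iZ-Z=\xi_i\eta_i$. Now proceed square by square in each coordinate plane.

In the square $[z;i,j]$, the vectors $\xi_i,\xi_j$ form a basis of $\hat T[z;i,j]$. The line $\hat T[z+e_j;i]$ lies in this plane and differs from $\mathbb R\xi_j$. It is therefore spanned by $\xi_i-\xi_jA_{ji}/A_{jj}$ for a unique number $A_{ji}(z)$. Define $A_{ij}(z)$ symmetrically.

The lines of the two new edges are distinct, so $A_{ii}A_{jj}\ne A_{ij}A_{ji}$ and the new pivots are nonzero. The values of $Z(z+e_i+e_j)$ given by (3) and by $L$ differ by a matrix whose columns lie in both new lines. Hence they agree. Thus (4) reproduces $L$ on $K_0$. Initial values attached to cells that leave the box play no role and may be chosen freely.

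**Existence.** Consider the following conditions on the initial values.

* (a) All pivots are nonzero.
* (b) At each vertex, and for each $|J|\le k$, the vectors $\nu_1,\dots,\nu_q$ and $\mathrm{pr}\,\xi_j$ $(j\in J)$ are independent.
* (c) For distinct $i,j,l$, the planes $\hat T[z-e_j;i,j]$ and $\hat T[z-e_l;i,l]$ are distinct whenever both are defined.

These conditions are Zariski open. They hold for the constant solution with $A_{ii}=-1$, $A_{ij}=0$ for $i\ne j$, $\eta_i=0$, and $\xi_j,Z$ in general position. For (c) this uses $n+1\ge3$. So they hold outside a proper algebraic subset.

Under (a) and (b), formula (4) defines an admissible congruence on $K$, in which adjacent edges of each square have distinct directions. Theorem A gives the extension.

**Uniqueness.** Assume (a)–(c), and take any regular extension. It has a lift $L'$, because $K$ is simply connected. By Theorem A(3), we may assume that $L'=L$ on $K_0$.

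We show $\hat T'[z;i]=\hat T[z;i]$ by induction on $|z|$. If this edge is not in $K_0$, there are distinct $j,l\ne i$ with $z_j,z_l>0$. By induction, $\hat T'$ and $\hat T$ agree on the squares $[z-e_j;i,j]$ and $[z-e_l;i,l]$, since each plane is spanned by the two edges at its lowest vertex. By (c), the intersection of these planes determines the line of $[z;i]$. It follows that $\hat T'=\hat T$ on all cells.

A vertex $z\notin K_0$ has two positive coordinates $z_j,z_l$. By a second induction, the columns of $Z'(z)-Z(z)$ lie in $\hat T[z-e_j;j]\cap\hat T[z-e_l;l]=0$. Hence $L'=L$. ∎

## 4. Proof of Theorem C

Now $d=k$. By Theorem A it suffices to construct one congruence. The second net and all orthogonality relations then hold exactly, by polarity.

### 4.1. The smooth system

The shape operators of $f$ are simultaneously diagonal. By the Ricci equation, the normal bundle is flat. Choose a parallel orthonormal normal frame $\nu_\alpha$, so that $\partial_i\nu_\alpha=-\kappa_{i\alpha}f_i$.

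Let $Z^f$ have columns $(\nu_\alpha,\nu_\alpha\cdot f)$ and $(f,|f|^2/2)$, and put $L_f=\operatorname{graph}Z^f$. With $h_i=|f_i|$, define
$$\xi_i^f=\frac{(f_i,\,f_i\cdot f)}{h_i},\qquad \eta_i^f=h_i(-\kappa_{i1},\dots,-\kappa_{iq},1),\qquad S_{ji}=\frac{\partial_ih_j}{h_i}\quad(i\ne j).$$
Direct substitution shows that $L_f$ is isotropic and orthogonal to each $\xi_i^f\in H$. Counting dimensions,
$$\big(L_f\oplus\operatorname{span}\{\xi_i^f\}\big)^\perp=L_f.\tag{$*$}$$

We have $\partial_iZ^f=\xi_i^f\eta_i^f$. The identity $f_{ij}=(\partial_jh_i/h_i)f_i+(\partial_ih_j/h_j)f_j$ gives $\partial_j\xi_i^f=\xi_j^fS_{ji}$. The $\xi^f_i$ are independent. Comparing mixed derivatives of $Z^f$ and of $\xi_i^f$ therefore gives, for distinct indices,
$$\partial_j\eta_i^f=S_{ij}\eta_j^f,\qquad \partial_lS_{ji}=S_{jl}S_{li}.$$
Assemble these functions into a block matrix $S$ as in §3, omitting the inner diagonal. All the equations then read
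$$\partial_lS_{ab}=S_{al}S_{lb}\qquad(a,b,l\text{ distinct},\ l\text{ inner}).$$

### 4.2. A second-order scheme

Consider a solution of (3) with negative pivots. Put $g_i=\sqrt{-\varepsilon A_{ii}}$ for inner indices and $g_a=1$ for outer ones. Set $B_{ab}=A_{ab}/(g_ag_b)$ for $a\ne b$. Then (3) gives $\tau_lg_a=g_aw_{al}$ and
$$\tau_lB_{ab}=\frac{B_{ab}+\varepsilon B_{al}B_{lb}}{w_{al}\,w_{bl}},\qquad
w_{al}=\begin{cases}\sqrt{1-\varepsilon^2B_{al}B_{la}}&a\text{ inner},\\ 1&a\text{ outer}.\end{cases}\tag{5}$$
At a single vertex, any $B$ comes from an $A$ with $A_{ii}=-1/\varepsilon$. So two steps of (5) commute, and the induction of Lemma 1 solves (5) as long as the radicands stay positive. Formula (4), applied to the blocks of $B$, still respects inclusions.

We now label vertices by $u=\varepsilon z$, and sample each smooth entry at the centre of its own cell:
$$S^\varepsilon_{ab}(u)=S_{ab}\big(u+\tfrac\varepsilon2(e_a+e_b)\big),\qquad e_a:=0\text{ for outer }a.$$

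**Lemma 2.** $S^\varepsilon$ satisfies (5) up to $\varepsilon^3$ times a smooth function of $(u,\varepsilon)$.

*Proof.* Expand about $u^*=u+\frac\varepsilon2(e_a+e_b+e_l)$. Let $\theta_a=S_{al}S_{la}$ at $u^*$ if $a$ is inner, and $\theta_a=0$ otherwise. Define $\theta_b$ in the same way. The smooth equations give
$$S^\varepsilon_{al}S^\varepsilon_{lb}=S_{al}(u^*-\tfrac\varepsilon2e_b)\,S_{lb}(u^*-\tfrac\varepsilon2e_a)
=\partial_lS_{ab}(u^*)-\tfrac\varepsilon2(\theta_a+\theta_b)S_{ab}(u^*)+O(\varepsilon^2).$$
Also
$$(w_{al}w_{bl})^{-1}=1+\tfrac{\varepsilon^2}2(\theta_a+\theta_b)+O(\varepsilon^3).$$
The $\theta$-terms cancel in (5). Its right side is therefore
$$S_{ab}(u^*-\tfrac\varepsilon2e_l)+\varepsilon\,\partial_lS_{ab}(u^*)+O(\varepsilon^3)=S_{ab}(u^*+\tfrac\varepsilon2e_l)+O(\varepsilon^3).$$
The defect is smooth in $(u,\varepsilon)$, so it is smoothly divisible by $\varepsilon^3$. ∎

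**Lemma 3.** For small $\varepsilon$, the solution $B$ of (5) with the initial values of $S^\varepsilon$ exists on all of $K_\varepsilon$. The error $E=B-S^\varepsilon$ is $O_\infty(\varepsilon^2)$.

*Proof.* Put $D_l=(\tau_l-1)/\varepsilon$. Equation (5) has the form $D_lB_{ab}=\Phi_{abl}(B,\varepsilon)$, where $\Phi$ is smooth for bounded $B$ and small $\varepsilon$, including $\varepsilon=0$. By Lemma 2,
$$D_lE_{ab}=\Gamma_{abl}(u,E,\varepsilon)\cdot E+O_\infty(\varepsilon^2)\qquad(l\notin\{a,b\}),\tag{6}$$
with $\Gamma$ smooth. Below, $R$ denotes constants independent of $\varepsilon$.

Let $\mu_j$ be the largest absolute value of an entry of $E$ on $|z|\le j$. Then $\mu_0=0$. While $\mu_j\le1$, the radicands are positive, the solution extends to level $j+1$, and
$$\mu_{j+1}\le(1+R\varepsilon)\mu_j+R\varepsilon^3.$$
There are $O(1/\varepsilon)$ levels. This proves existence and $E=O(\varepsilon^2)$.

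Now let $m\ge1$, and assume $D^\gamma E=O(\varepsilon^2)$ for all multi-indices with $|\gamma|<m$. Apply $D^\gamma$, with $|\gamma|\le m$, to (6). Use the rules
$$D_j(\varphi\psi)=(\tau_j\varphi)D_j\psi+\psi D_j\varphi,\qquad D_j(\Theta\circ\varphi)=\int_0^1d\Theta(\varphi+s\varepsilon D_j\varphi)\,ds\cdot D_j\varphi .$$
Each term of $D^\gamma(\Gamma\cdot E)$ is a bounded coefficient times a nonempty product of shifted differences of $E$. Their orders are nonnegative and sum to at most $|\gamma|$. A factor of order $m$ can only be the unshifted $D^\gamma E$. Hence, pointwise,
$$|D_lD^\gamma E_{ab}|\le R\,(|D^\gamma E|+\varepsilon^2)\qquad(l\notin\{a,b\},\ |\gamma|\le m).\tag{7}$$

Fix $\gamma$ with $|\gamma|=m$. If $\gamma_l>0$ for some $l\notin\{a,b\}$, then (7) for $\gamma-e_l$ gives $D^\gamma E_{ab}=O(\varepsilon^2)$ directly. Otherwise $D^\gamma E_{ab}$ vanishes on the initial set of this entry, and (7) bounds its increments away from that set.

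So the maxima $\mu'_j$ of the entries of $|D^\gamma E|$ on $|z|\le j$ satisfy $\mu'_0\le R\varepsilon^2$ and
$$\mu'_{j+1}\le\max\{R\varepsilon^2,\ (1+R\varepsilon)\mu'_j+R\varepsilon^3\}.$$
This gives $D^\gamma E=O(\varepsilon^2)$. ∎

### 4.3. The binet

Define $L$ from $B$ by (4). The smooth vectors $\nu_\alpha$ and $f_i/h_i$ form an orthonormal basis. So $L$ is an admissible congruence for small $\varepsilon$, and Theorem A gives a regular principal $k$-binet. Lemma 3 gives $Z-Z^f=O_\infty(\varepsilon^2)$. This is the claim for $L(v)$, in graph coordinates, and for $x$.

For a $k$-cell $C$, let $\bar Z$ be the mean of $Z$ over its vertices. Let $\bar\xi_i$ be the mean of $\xi_i$ over its edges in direction $i$. The sample points are symmetric about the centre of $C$, so
$$(\bar Z,\bar\xi_i)-(Z^f,\xi_i^f)(C)=O_\infty(\varepsilon^2).$$
The space $\operatorname{graph}\bar Z\oplus\operatorname{span}\{\bar\xi_i\}$ lies in $L(C)$, and equals it by dimension. Thus $L(C)^\perp$ and $y(C)$ are smooth functions of $(\bar Z,\bar\xi_i)$ near the smooth values. By $(*)$, at the smooth values they equal $L_f(C)$ and $f(C)$. This proves the claim for $L(C)^\perp$ and $y$.

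### 4.4. Optimality

Let $\delta_i\varphi(u)=\big(\varphi(u+\frac\varepsilon2e_i)-\varphi(u-\frac\varepsilon2e_i)\big)/\varepsilon$. On $[0,1]^k$ take the principal immersion
$$f=(\zeta^3,u_3,\dots,u_k,0,\dots,0),\qquad \zeta=1+u_1+iu_2 .$$
Taylor expansion gives
$$\delta_1f\cdot\delta_2f=\tfrac{\varepsilon^2}{24}(f_{111}\cdot f_2+f_1\cdot f_{222})+O(\varepsilon^4)=-\tfrac32\varepsilon^2\operatorname{Im}\zeta^2+O(\varepsilon^4).$$
Suppose that, along some sequence $\varepsilon\to0$, there are principal $k$-binets for which $P=x-f$ and $Q=y-f$ are uniformly $o(\varepsilon^2)$.

Consider the edges in direction 1 in the interior of the $(u_1,u_2)$ coordinate square. Each lies in two $k$-cells that are adjacent in direction 2. Orthogonality gives
$$0=\delta_1f\cdot\delta_2f+\delta_1P\cdot\delta_2f+\delta_1f\cdot\delta_2Q+\delta_1P\cdot\delta_2Q.$$
Multiply by a nonzero bump function $\chi\ge0$ supported in $(0,1)^2$, and sum over these $O(\varepsilon^{-2})$ edges.

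The first sum tends to $-\frac32\int\chi\operatorname{Im}\zeta^2<0$. The next two are $o(1)$ after summation by parts. The last is $o(1)$, because each of its two factors is $o(\varepsilon)$. This is a contradiction. ∎

## 5. Proof of Theorem D

### Part 1

Fix an even integer $M\ge m+3$. We work on a slightly larger lattice rectangle inside $\Omega'$, and restrict to $K_\varepsilon$ at the end.

**Step 1: reparametrize the surface.** Let $\mathrm{av}_i$ denote the mean of the values at $u\pm\frac\varepsilon2e_i$. For a map $F$, define the orthogonality and planarity defects
$$\mathcal O(F)=\delta_1F\cdot\delta_2F,\qquad \mathcal P(F)=\det(\mathrm{av}_2\delta_1F,\ \mathrm{av}_1\delta_2F,\ \delta_1\delta_2F).$$
If $F$ is smooth in $(u,\varepsilon)$ and even in $\varepsilon$, then so are both defects. At $\varepsilon=0$ and for $F=f\circ\varphi$, they are $\mathrm I(\partial_1\varphi,\partial_2\varphi)$ and an area factor times $\mathrm{II}(\partial_1\varphi,\partial_2\varphi)$. Here $\mathrm I$ and $\mathrm{II}$ are the fundamental forms of $f$. Both are diagonal, so both defects of $f$ are $O(\varepsilon^2)$.

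Suppose both defects are $O(\varepsilon^{2j})$ for
$$F=f\big(u+\varepsilon^2p_1(u)+\dots+\varepsilon^{2j-2}p_{j-1}(u)\big).$$
Add $\varepsilon^{2j}p(u)$ to the argument, where $p=(p^1,p^2)$. The coefficients of $\varepsilon^{2j}$ in the defects change by the linearizations at $\varepsilon=0$, namely
$$h_1^2\,\partial_2p^1+h_2^2\,\partial_1p^2,\qquad h_1h_2\big(\kappa_1h_1^2\,\partial_2p^1+\kappa_2h_2^2\,\partial_1p^2\big).$$
Since $\kappa_1\ne\kappa_2$, we can solve pointwise for values of $\partial_2p^1$ and $\partial_1p^2$ that cancel both coefficients. Integrating in $u_2$ and $u_1$ respectively gives a smooth $p$.

After finitely many steps we obtain a smooth family $F=f+O(\varepsilon^2)$ with values in $\Sigma$. Both of its defects are $\varepsilon^M$ times smooth functions.

**Step 2: correct the vertex net.** Since $\mathcal P(F)=O(\varepsilon^M)$ and $f_1,f_2$ are independent, there are uniformly bounded coefficients $\alpha,\beta$ with
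$$D_1D_2F=\alpha D_1F+\beta D_2F+O(\varepsilon^M).$$
Define $x$ by $D_1D_2x=\alpha D_1x+\beta D_2x$, with $x=F$ on the bottom and left sides. Its quadrilaterals are exactly planar.

The largest error in $D_1x,D_2x$ up to level $j$ obeys $\mu_{j+1}\le(1+R\varepsilon)\mu_j+R\varepsilon^{M+1}$, with $\mu_0=0$. Hence $x-F$ and its first difference quotients are $O(\varepsilon^M)$. Its second difference quotients are then $O(\varepsilon^{M-1})$.

**Step 3: correct the face net.** At an interior vertex $v$ write
$$x_i^\pm=\delta_ix(v\pm\tfrac\varepsilon2e_i),\quad s_1=\delta_1y(v-\tfrac\varepsilon2e_2),\quad s_2=\delta_2y(v-\tfrac\varepsilon2e_1),\quad w=\delta_1\delta_2y(v).$$
The edges of the $y$-quadrilateral around $v$, divided by $\varepsilon$, are $s_1$, $s_2$, $s_1+\varepsilon w$ and $s_2+\varepsilon w$. Impose
$$w\cdot x_2^++s_1\cdot\delta_2^2x=0,\qquad w\cdot x_1^++s_2\cdot\delta_1^2x=0,\qquad \det(s_1,s_2,w)=0.\tag{8}$$
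The third equation is planarity. The first two are equivalent to
$$(s_1+\varepsilon w)\cdot x_2^+=s_1\cdot x_2^-,\qquad (s_2+\varepsilon w)\cdot x_1^+=s_2\cdot x_1^-.$$
So they propagate the orthogonality of dual edges. When $s_i$ and $x_i^+$ are near $f_i$, system (8) is a uniformly invertible linear system for $w$. Its solution is uniformly Lipschitz in the data.

With $F$ in place of both $x$ and $y$, the left sides of (8) are $\delta_2\mathcal O(F)$, $\delta_1\mathcal O(F)$ and $\mathcal P(F)$. These are all $O(\varepsilon^M)$. With the exact $x$ from Step 2 and $y=F$, the left sides are $O(\varepsilon^{M-1})$.

Put $y=F$ at the corner face. Along the first row and column of faces, define each edge of $y$ by projecting the corresponding edge of $F$ onto the orthogonal complement of the dual edge of $x$. This changes the $s_i$ by $O(\varepsilon^M)$ and makes the initial orthogonality exact.

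Now solve (8) vertex by vertex. As long as the errors in $s_1,s_2$ stay small, their maxima obey
$$\mu_{j+1}\le(1+R\varepsilon)\mu_j+R\varepsilon^{M}.$$
So they remain $O(\varepsilon^{M-1})$, the solution exists on the whole rectangle, and $y-F=O(\varepsilon^{M-1})$.

Both nets now have planar quadrilaterals, and all dual edges are orthogonal. Their first difference quotients tend to $f_1,f_2$, so they form a regular principal binet. Since $F$ takes values in $\Sigma$, part 1 follows.

### Part 2

Choose vertices $v$ tending to an interior point of positive Gaussian curvature. The four surrounding points $y_1,\dots,y_4$ satisfy
$$y_j-x(v)=\tfrac\varepsilon2(\pm f_1\pm f_2)+o(\varepsilon),$$
with all four choices of signs. They lie in the plane $Y(v)$, which by assumption contains $x(v)$. Hence, for small $\varepsilon$, we can write $x(v)=\sum t_jy_j$ as a convex combination.

Let $\psi$ be the signed distance to $\Sigma$ near the limit point. On tangent vectors, its Hessian is $-\mathrm{II}$. In the Taylor expansion at $x(v)$ the linear terms cancel, and we obtain
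$$\sum_jt_j\psi(y_j)-\psi(x(v))=-\tfrac{\varepsilon^2}{8}\big(\kappa_1h_1^2+\kappa_2h_2^2\big)+o(\varepsilon^2).$$
The bracket is nonzero because $\kappa_1\kappa_2>0$. So one of these five points has distance at least $\theta\varepsilon^2$ from $\Sigma$, for a constant $\theta>0$. ∎
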